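# A short proof of the deformation theorem for $L^2$ constraint problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the deformation theorem of Ikoma and Tanaka, in which the Palais–Smale condition is replaced by the weaker condition $(PSP)$. We derive it from one compactness argument and a flow that runs for a short time in the ordinary product norm. The scaling-invariant metric of the earlier proofs is not needed, and neither is the smoothness hypothesis on that metric. We also give short proofs of the two applications: the theorem of Jeanjean and Bartsch–de Valeriola on single equations, and the theorem of Bartsch–Soave on repulsive systems.

## 1. Introduction

Standing waves $e^{i\lambda t}u(x)$ of the equation $-i\partial_t\Psi=\Delta\Psi+g(\Psi)$, and of its two-component cubic analogue, lead to elliptic problems in which the mass is prescribed and the frequency is unknown. The single equation is

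$$-\Delta u+\lambda u=g(u)\ \text{ in }\mathbb R^N,\qquad \int_{\mathbb R^N}u^2=m. \tag{1.1}$$

Write $G(\xi)=\int_0^\xi g$. Solutions correspond to critical points of

$$I(u)=\frac12\int_{\mathbb R^N}|\nabla u|^2-\int_{\mathbb R^N}G(u)\quad\text{on}\quad S_m=\Big\{u\in H^1_r(\mathbb R^N);\ \int_{\mathbb R^N}u^2=m\Big\}.$$

For $L^2$-supercritical $g$, it is hard to bound Palais–Smale sequences. Jeanjean [12] overcame this by treating the dilation parameter as an extra variable. Bartsch and de Valeriola [1] combined his method with a fountain-type argument.

**Theorem 1.1** ([12], [1]). *Let $N\ge2$ and $m>0$, and assume*

*(g1) $g\in C(\mathbb R,\mathbb R)$;*

*(g2) $0<pG(\xi)\le g(\xi)\xi\le qG(\xi)$ for all $\xi\ne0$, with constants $2+\frac4N<p<q<2^*$.*

*Here $2^*=\frac{2N}{N-2}$ if $N\geq 3$ and $2^*=\infty$ if $N=2$. Then*

*(i) problem (1.1) has a solution;*

*(ii) if $g$ is odd, problem (1.1) has infinitely many solutions.*

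Bartsch and Soave [3] used a natural constraint to treat the system

$$\begin{cases}-\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2&\text{in }\mathbb R^3,\\ -\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2&\text{in }\mathbb R^3,\\ \int_{\mathbb R^3}u_1^2=m_1,\quad\int_{\mathbb R^3}u_2^2=m_2.\end{cases}\tag{1.2}$$

**Theorem 1.2** ([3]). *For all $\mu_1,\mu_2,m_1,m_2>0$ and $\beta<0$, problem (1.2) has a solution with $\lambda_1,\lambda_2>0$ and with $u_1,u_2$ positive and radial.*

Ikoma and Tanaka [11], building on Hirata and Tanaka [9], obtained both theorems from an abstract deformation result. We work in the following setting.

**Assumption (A).** $E$ is a Banach space and $(\Phi_\theta)_{\theta\in\mathbb R}$ is a strongly continuous group of bounded linear operators on $E$. The set $S$ is an embedded $C^2$ submanifold of $E$, invariant under every $\Phi_\theta$. It is complete, in the sense that every $C^1$ curve $[0,T)\to S$ of finite length has a limit in $S$; this holds whenever $S$ is closed. Finally, $I\in C^1(S,\mathbb R)$, and $J(\theta,u)=I(\Phi_\theta u)$ is of class $C^1$ on $\mathbb R\times S$.

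We put $[I\le c]=\{u\in S;\ I(u)\le c\}$ and

$$P(u)=\partial_\theta J(0,u),\qquad \widehat K_b=\{u\in S;\ I(u)=b,\ dI(u)=0,\ P(u)=0\}.$$

The condition $(PSP)_b$ requires that every sequence in $S$ with

$$I(u_n)\to b,\qquad \|dI(u_n)\|_{T^*_{u_n}S}\to0,\qquad P(u_n)\to0 \tag{1.3}$$

has a subsequence converging in $S$.

**Theorem 1.3** ([11, Proposition 4.5]). *Assume (A) and $(PSP)_b$. Let $\bar\varepsilon>0$, and let $O$ be a neighborhood of $\widehat K_b$, where $O=\emptyset$ is allowed if $\widehat K_b=\emptyset$. Then there are $\varepsilon\in(0,\bar\varepsilon)$ and $\eta\in C([0,1]\times S,S)$ such that*

*(i) $\eta(0,u)=u$ for all $u$;*

*(ii) $\eta(t,u)=u$ for all $t$ if $I(u)\le b-\bar\varepsilon$;*

*(iii) $I(\eta(t,u))$ is non-increasing in $t$;*

*(iv) $\eta(1,[I\le b+\varepsilon]\setminus O)\subset[I\le b-\varepsilon]$ and $\eta(1,[I\le b+\varepsilon])\subset[I\le b-\varepsilon]\cup O$;*

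*(v) $\eta(t,-u)=-\eta(t,u)$, provided that $S=-S$ and $I$ is even.*

Compared with [11], we have dropped a hypothesis on a metric, and we have made the completeness of $S$ explicit (see Remark 4.2). The applications use the following consequence.

**Corollary 1.4.** *Assume (A). Let $D$ be a compact subset of a finite-dimensional space, $D_0\subset D$ non-empty and closed, and $\gamma_0\in C(D,S)$. Set*

$$\Gamma=\{\gamma\in C(D,S);\ \gamma=\gamma_0\text{ on }D_0\},\qquad b=\inf_{\gamma\in\Gamma}\max_D I\circ\gamma .$$

*If $b>\max_{D_0}I\circ\gamma_0$ and $(PSP)_b$ holds, then $\widehat K_b\neq\emptyset$. If $S,D,D_0$ are symmetric, $I$ is even and $\gamma_0$ is odd, the same is true with $\Gamma$ restricted to odd maps.*

The proof of Theorem 1.3 in [11] equips $\mathbb R\times S$ with the metric $(\kappa^2+\|\Phi_\theta v\|^2)^{1/2}$, which is assumed to be $C^2$. It deforms $J$ away from a non-compact critical set. It then compares neighborhoods of that set with neighborhoods of $\widehat K_b$, using the length distances of $\mathbb R\times S$ and $S$. The theory is surveyed in [7], adapted in [4, 5, 10], and used recently in [6]. The earlier proofs known to us follow this route.

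Our observation is that a trajectory which starts at $\theta=0$ and has length at most $\delta$ stays in $|\theta|\le\delta$. There the product norm is sufficient. Moreover, one can work directly with the set $\{(\theta,u);\ \Phi_\theta u\notin O\}$, so that no neighborhoods have to be compared and both inclusions in (iv) follow at once.

The ingredients are known. Keeping $\theta$ near $0$ is how Palais–Smale sequences are produced in [12] and [8]. Projecting a flow from $\mathbb R\times S$ to $S$ comes from [9, 11]. The short-time argument is that of Willem's quantitative deformation lemma [17, Lemma 2.3]. What we add is that together they give the whole of Theorem 1.3.

Section 2 proves Theorem 1.1 without the genus or the Pohozaev manifold. Section 3 proves Theorem 1.2, with an explicit linking surface and with one integral inequality in place of the three-step Liouville argument of [11]. Section 4, which is independent of Sections 2 and 3, proves Theorem 1.3 and Corollary 1.4.

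## 2. Single equations

We write $H=H^1_r(\mathbb R^N)$, and $\|\cdot\|_s$ for the $L^s$ norm. The embedding $H\subset L^s$ is compact for $2<s<2^*$ [15]. The dilations

$$(t*u)(x)=t^{N/2}u(tx)\qquad(t>0)$$

preserve $S_m$ and satisfy $\|\nabla(t*u)\|_2=t\|\nabla u\|_2$. We take $\Phi_\theta u=e^\theta*u$.

Two standard facts are used here and in Section 3. First, a radial distribution which vanishes on radial test functions is zero, so it suffices to solve the equations in $H^*$. Second, suppose that $(u_n)\subset S_m$ and $(\ell_n)\subset H^*$ are bounded, and that the norm of $\ell_n$ on $T_{u_n}S_m$ tends to $0$. Then

$$\ell_n+\lambda_n(u_n,\cdot)_{L^2}\to0\ \text{ in }H^*,\qquad\text{where }\lambda_n=-\ell_n(u_n)/m. \tag{2.1}$$

To see this, apply $\ell_n$ to the tangent vector $v-m^{-1}(u_n,v)_{L^2}u_n$.

### 2.1. Preliminaries

By (g2), on each half-line $G(\xi)/|\xi|^p$ is non-decreasing and $G(\xi)/|\xi|^q$ is non-increasing in $|\xi|$. Hence $|g(\xi)|\le C(|\xi|^{p-1}+|\xi|^{q-1})$, and

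$$J(\theta,u)=\tfrac12e^{2\theta}\|\nabla u\|_2^2-e^{-N\theta}\int G(e^{N\theta/2}u)$$

is of class $C^1$. Thus (A) holds, with

$$P(u)=\|\nabla u\|_2^2+N\int G(u)-\frac N2\int g(u)u .$$

Put $\kappa=N(p-2)/2>2$ and $\kappa'=N(q-2)/2>2$. The Gagliardo–Nirenberg inequality gives

$$\int G(u)\le C\big(\|\nabla u\|_2^{\kappa}+\|\nabla u\|_2^{\kappa'}\big)\quad\text{on }S_m. \tag{2.2}$$

We also have $\int G(t*u)\ge t^\kappa\int G(u)$ for $t\ge1$. Therefore, uniformly for $u$ in compact subsets of $S_m$,

$$\begin{aligned}&I(t*u)\le\tfrac12\|\nabla(t*u)\|_2^2\to0&&\text{as }t\to0,\\ &I(t*u)\to-\infty,\quad\|\nabla(t*u)\|_2\to\infty&&\text{as }t\to\infty.\end{aligned}\tag{2.3}$$

The compactness argument is the usual one [12, 11].

**Lemma 2.1.** *$(PSP)_b$ holds for every $b>0$.*

*Proof.* Let $(u_n)$ satisfy (1.3). Since

$$\kappa I(u)-P(u)=\Big(\frac\kappa2-1\Big)\|\nabla u\|_2^2+\frac N2\int\big(g(u)u-pG(u)\big)\ge\Big(\frac\kappa2-1\Big)\|\nabla u\|_2^2,$$

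the sequence is bounded. Along a subsequence, $u_n\to u$ weakly in $H$ and strongly in $L^p\cap L^q$. Then $g(u_n)\to g(u)$ in $H^*$, and the integrals of $G(u_n)$ and $g(u_n)u_n$ converge to those of $G(u)$ and $g(u)u$. If $u=0$, then $P(u_n)\to0$ forces $\|\nabla u_n\|_2\to0$ and $b=0$. So $u\ne0$.

The multipliers in (2.1), for $\ell_n=I'(u_n)$, satisfy

$$m\lambda_n=N\int G(u_n)-\frac{N-2}2\int g(u_n)u_n-P(u_n).$$

Hence $\lambda_n\to\lambda$ with $m\lambda\ge(N-\frac{N-2}2q)\int G(u)>0$. Now $(-\Delta+\lambda)u_n\to g(u)$ in $H^*$, and $-\Delta+\lambda:H\to H^*$ is an isomorphism. So $u_n$ converges in $H$. ∎

### 2.2. Existence of a solution: Proof of Theorem 1.1 (i)

By (2.2), there is $\rho>0$ such that $I(u)\ge\rho^2/4$ whenever $u\in S_m$ and $\|\nabla u\|_2=\rho$. Fix $w\in S_m$, and let $\gamma_0(t)=t*w$ on $D=[\nu,L]$, with $D_0=\{\nu,L\}$.

By (2.3), for small $\nu$ and large $L$ we have $I\circ\gamma_0<\rho^2/4$ on $D_0$ and $\|\nabla\gamma_0(\nu)\|_2<\rho<\|\nabla\gamma_0(L)\|_2$. Every $\gamma\in\Gamma$ crosses $\{\|\nabla u\|_2=\rho\}$, so $b\ge\rho^2/4$. Lemma 2.1 and Corollary 1.4 give a solution. ∎

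### 2.3. Infinitely many solutions: Proof of Theorem 1.1 (ii)

It suffices to find, for each $a>0$, a critical value $b\ge a$. We use the fountain geometry of [1] and the initial map of [11].

Define $\rho>0$ by $\rho^2/2=a+1$. Let $V_k$ be the span of the first $k$ vectors of an orthonormal basis of $H$, and set

$$\Sigma_k=\{u\in S_m\cap V_k^\perp;\ \|\nabla u\|_2=\rho\}.$$

Any sequence $u_k\in\Sigma_k$ tends weakly to $0$, so $\int G(u_k)\to0$. We can therefore fix $k$ such that $I\ge a$ on $\Sigma_k$. Let

$$D=\{v\in V_{k+1};\ \nu\le\|v\|_2\le L\},\qquad \gamma_0(v)=\|v\|_2*\frac{\sqrt m\,v}{\|v\|_2},$$

and let $D_0$ consist of the two boundary spheres. By (2.3), we can choose $\nu$ and $L$ so that $I\circ\gamma_0<a$ on $D_0$, with $\|\nabla\gamma_0\|_2<\rho$ on the inner sphere and $\|\nabla\gamma_0\|_2>\rho$ on the outer one.

For an odd $\gamma\in\Gamma$, the set

$$\Omega=\{v\in V_{k+1};\ \|v\|_2<\nu\}\cup\{v\in D;\ \|\nabla\gamma(v)\|_2<\rho\}$$

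is a bounded symmetric open neighborhood of $0$ in $V_{k+1}$. Its boundary lies in $D$, and $\|\nabla\gamma\|_2=\rho$ there. By the Borsuk–Ulam theorem, every odd continuous map $\partial\Omega\to V_k$ has a zero. Applying this to the orthogonal projection of $\gamma$ onto $V_k$, we see that $\gamma(D)$ meets $\Sigma_k$.

Thus $b\ge a$. By Lemma 2.1 and the odd case of Corollary 1.4, $b$ is a critical value. ∎

## 3. Nonlinear Schrödinger systems

Now $N=3$, $E=H\times H$ and $S=S_{m_1}\times S_{m_2}$. Dilations act on both components. For $u=(u_1,u_2)\in E$, put $u_{i+}=\max\{u_i,0\}$ and

$$A(u)=\|\nabla u_1\|_2^2+\|\nabla u_2\|_2^2,\qquad B(u)=\int\big(\mu_1u_{1+}^4+\mu_2u_{2+}^4+2\beta u_1^2u_2^2\big).$$

The functional $I_*=\frac12A-\frac14B$ satisfies $I_*(t*u)=\frac{t^2}2A(u)-\frac{t^3}4B(u)$. So (A) holds, and the associated functional $P$ is $P_*=A-\frac34B$. Critical points of $I_*$ on $S$ solve

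$$-\Delta u_i+\lambda_iu_i=f_i(u):=\mu_iu_{i+}^3+\beta u_iu_j^2,\qquad\{i,j\}=\{1,2\}. \tag{3.1}$$

### 3.1. Liouville type argument

The next statement is a variant of [11, Propositions 3.2 and 3.3]. Its proof uses the classical Volterra estimate for Jost solutions.

**Proposition 3.1.** *Let $u\in E$ solve (3.1) with $\lambda_1,\lambda_2\in\mathbb R$. If $u_i\ne0$, then $\lambda_i>0$ and $u_i>0$ in $\mathbb R^3$.*

*Proof.* Since $f_1(u),f_2(u)\in L^2$, elliptic regularity shows that $u$ is a classical solution. With $r=|x|$, the function $w(r)=ru_i(r)$ satisfies

$$w''=(\lambda_i+Q)w,\qquad Q=-\mu_iu_{i+}^2-\beta u_j^2 .$$

Because $u\in E$, we have $\int_1^\infty r^2|Q|\,dr<\infty$ and $w\in H^1(1,\infty)$. In particular $w(r)\to0$ as $r\to\infty$.

Suppose that $\lambda_i=-k^2$ with $k\ge0$, and set $y=e^{-\mathrm ikr}(w'+\mathrm ikw)$, where $\mathrm i=\sqrt{-1}$. Then $y'=e^{-\mathrm ikr}Qw$. Since $y\in L^2(1,\infty)$, it tends to $0$ along some sequence $r_n\to\infty$. Hence $|w'(r)|\le|y(r)|\le\int_r^\infty|Qw|\,ds$. A second integration gives

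$$\sup_{r\ge R}|w(r)|\le\Big(\int_R^\infty s|Q(s)|\,ds\Big)\sup_{r\ge R}|w(r)|\qquad(R\geq 1).$$

For large $R$ the integral is less than $1$, so $w=0$ on $[R,\infty)$. Uniqueness for the linear ODE gives $w\equiv0$, a contradiction. Thus $\lambda_i>0$.

Since $\lambda_i>0>\beta$, testing (3.1) with the negative part of $u_i$ gives $u_i\ge0$. The strong maximum principle gives $u_i>0$. ∎

### 3.2. A minimax method for $I_*$

We use the following classical facts. The equation $-\Delta\omega+\omega=\omega^3$ has exactly one positive solution in $H^1_r(\mathbb R^3)$ [13]. This solution maximizes $\|v\|_4^4/(\|\nabla v\|_2^3\|v\|_2)$ over $H^1(\mathbb R^3)\setminus\{0\}$ [16], and it satisfies $\|\nabla\omega\|_2^2=\frac34\|\omega\|_4^4$.

The rescaled function $(\lambda/\mu_i)^{1/2}\omega(\lambda^{1/2}x)$ has mass $\|\omega\|_2^2/(\mu_i\lambda^{1/2})$. So there is exactly one positive $\omega_i\in S_{m_i}$ which solves $-\Delta\omega_i+\lambda\omega_i=\mu_i\omega_i^3$ for some $\lambda>0$. Define $b_i>0$ by

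$$\|\nabla\omega_i\|_2^2=6b_i,\qquad\mu_i\|\omega_i\|_4^4=8b_i,$$

and put $\tau_i(u)=\|\nabla u_i\|_2/\|\nabla\omega_i\|_2$. If $u\in S$ and $\tau_i(u)=1$, the maximizing property gives $\mu_i\|u_i\|_4^4\le8b_i$. As $\beta<0$, it follows that

$$I_*(u)\ge b_1+b_2\qquad\text{if }u\in S\text{ and }\tau_1(u)=\tau_2(u)=1. \tag{3.2}$$

Two-parameter linkings for (1.2) appear in [2] and [11]. The quotient $\mathcal R$ below is used in [2], and test functions with disjoint supports are used in [11]. Here the whole surface is obtained by dilating one explicit arc.

**Lemma 3.2.** *There are a rectangle $D$ and $\gamma_0\in C(D,S)$ such that, with $D_0=\partial D$, the minimax value $b$ of Corollary 1.4 satisfies*

$$b\ge b_1+b_2>\max_{\partial D}I_*\circ\gamma_0 .$$

*Proof.* On the open set $\{u\in E;\ B(u)>0\}$, the function

$$\mathcal R(u)=\max_{t>0}I_*(t*u)=\frac{8A(u)^3}{27B(u)^2}$$

is continuous, with $\mathcal R(\omega_1,0)=b_1$ and $\mathcal R(0,\omega_2)=b_2$. Cut off $\omega_i$ near $0$ and near infinity, and renormalize. This changes $\omega_i$ arbitrarily little in $H$. We obtain non-negative $w_i\in S_{m_i}$, compactly supported in $\mathbb R^3\setminus\{0\}$, with

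$$\mathcal R(w_1,0)<b_1+b_2,\qquad\mathcal R(0,w_2)<b_1+b_2 .$$

For large $R$, the supports of $R*w_1$, $R^{-1}*w_1$ and $w_2$ are pairwise disjoint. So the arc

$$c(s)=\big((\cos s)\,R*w_1+(\sin s)\,R^{-1}*w_1,\ w_2\big),\qquad0\le s\le\pi/2,$$

lies in $S\cap\{B>0\}$. Under $R*$, the gradient term scales by $R^2$ and the quartic term by $R^3$. Hence, as $R\to\infty$,

$$\mathcal R(c(0))\to\mathcal R(w_1,0),\qquad\mathcal R(c(\pi/2))\to\mathcal R(0,w_2).$$

Fix $R$ so large that $\mathcal R<b_1+b_2$ at both ends of the arc, $\tau_1>\tau_2$ at $c(0)$, and $\tau_1<\tau_2$ at $c(\pi/2)$.

Let $\gamma_0(s,t)=t*c(s)$ on $D=[0,\pi/2]\times[\nu,L]$. For small $\nu$ and large $L$, we have $I_*\circ\gamma_0<b_1+b_2$ on all four sides. Moreover, along $\gamma_0$:

- $\tau_1-\tau_2$ is positive on $s=0$ and negative on $s=\pi/2$;
- $\tau_1+\tau_2-2$ is negative on $t=\nu$ and positive on $t=L$.

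By the Poincaré–Miranda theorem, these two functions have a common zero along every $\gamma\in\Gamma$. There $\tau_1=\tau_2=1$, so (3.2) gives $b\ge b_1+b_2$. ∎

### 3.3. The $(PSP)$ condition

We follow the scheme of [3, 11], which Proposition 3.1 shortens.

**Proposition 3.3.** *$I_*$ satisfies $(PSP)_b$ for $b>\max\{b_1,b_2\}$.*

*Proof.* Let $u_n=(u_{1n},u_{2n})$ satisfy (1.3). Since $A=6I_*-2P_*$ and $B=8I_*-4P_*$, the sequence is bounded and $B(u_n)\to8b$. Along a subsequence, $u_n\to u$ weakly in $E$ and strongly in $L^4\times L^4$. So $B(u)=8b>0$, and $f_i(u_n)\to f_i(u)$ in $H^*$.

Apply (2.1) to each component. The multipliers are bounded, so we may assume that they converge to $\lambda_1,\lambda_2$. Then

$$(-\Delta+\lambda_i)u_{in}\to f_i(u)\quad\text{in }H^*,$$

and $u$ solves (3.1). If $u_i\ne0$, Proposition 3.1 gives $\lambda_i>0$, and hence $u_{in}\to u_i$ in $H$.

It remains to show that neither component vanishes. Suppose that $u_2=0$. Then $u_1\neq0$, because $B(u)>0$. By the above and Proposition 3.1, $u_1$ is a positive solution in $S_{m_1}$ of $-\Delta u_1+\lambda_1u_1=\mu_1u_1^3$ with $\lambda_1>0$. So $u_1=\omega_1$ and $8b=B(u)=8b_1$, a contradiction. The case $u_1=0$ is symmetric. ∎

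*Proof of Theorem 1.2.* Lemma 3.2, Proposition 3.3 and Corollary 1.4 give a critical point $u\in S$ of $I_*$. By Proposition 3.1, $\lambda_i>0$ and $u_i>0$ for $i=1,2$. Hence $u$ solves (1.2). ∎

## 4. Deformation argument

Assume (A). Let $M=\mathbb R\times S$, and define $\pi:M\to S$ by $\pi(\theta,u)=\Phi_\theta u$, so that $J=I\circ\pi$. All distances and lengths of tangent vectors on $M$ are measured in the norm $|\theta|+\|u\|_E$ of $\mathbb R\times E$. We write $DJ$ for the derivative of $J$ on $M$.

By the uniform boundedness principle, $\sup_{|\theta|\le1}\|\Phi_\theta\|<\infty$. Consequently $\pi$ is continuous. The group law and the chain rule give

$$P(\Phi_\theta u)=\partial_\theta J(\theta,u),\qquad dI(\Phi_\theta u)=d_uJ(\theta,u)\circ\Phi_{-\theta}. \tag{4.1}$$

Given a neighborhood $O$ of $\widehat K_b$, we set $F=M\setminus\pi^{-1}(O)$ and

$$Z_\delta=\{z=(\theta,u)\in M;\ |\theta|\le\delta,\ |J(z)-b|\le\delta,\ \operatorname{dist}(z,F)\le\delta\},$$

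with the convention $\operatorname{dist}(z,\emptyset)=\infty$. The set $Z_\delta$ is closed in $M$.

**Lemma 4.1.** *If $(PSP)_b$ holds, then $\|DJ\|>\delta$ on $Z_\delta$ for all small $\delta>0$.*

*Proof.* Otherwise there are $\delta_n\to0$ and $z_n=(\theta_n,u_n)\in Z_{\delta_n}$ with $\|DJ(z_n)\|\le\delta_n$. By (4.1), the sequence $w_n=\pi(z_n)$ satisfies (1.3). So, along a subsequence, $w_n\to w\in\widehat K_b$.

Since $\theta_n\to0$, we get $z_n=(\theta_n,\Phi_{-\theta_n}w_n)\to(0,w)$. But $\pi^{-1}(O)$ is a neighborhood of $(0,w)$. This contradicts $\operatorname{dist}(z_n,F)\to0$. ∎

*Proof of Theorem 1.3.* Fix $\delta<\min\{1,\bar\varepsilon\}$ as in Lemma 4.1. Put $Z=Z_\delta$ and $\varepsilon=\delta^2/2$.

*Step 1: There is a locally Lipschitz tangent vector field $X$ on $M$ with*

$$\|X\|\le1,\qquad DJ\cdot X\ge0,\qquad DJ\cdot X\ge\delta\ \text{ on }Z,\qquad X=0\ \text{ on }\{J\le b-\bar\varepsilon\}. \tag{4.2}$$

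This is the gluing construction of Palais [14]. At each $z\in Z$, choose a tangent vector $v$ with $\|v\|<1$ and $DJ(z)v>\delta$. Extend it to a $C^1$ field which is constant in a chart. Both inequalities persist on an open neighborhood $U_z\subset\{J>b-\bar\varepsilon\}$ of $z$. On $M\setminus Z$, take the zero field.

As $M$ is a metric space, the resulting open cover has a subordinate partition of unity which is locally finite and locally Lipschitz. The corresponding convex combination of the local fields satisfies (4.2).

*Step 2: Definition of $\eta$.*

Let $\zeta(t,z)$ be the flow of $-X$. It exists for all $t\ge0$, because $\|X\|\le1$ and $S$ is complete. Set

$$\eta(t,u)=\pi\big(\zeta(\delta t,(0,u))\big).$$

This map is continuous, and (i)–(iii) follow from (4.2) and $J=I\circ\pi$.

*Step 3: Proof of (iv).*

Suppose that $I(u)\le b+\varepsilon$ and $I(\eta(1,u))>b-\varepsilon$. We show that both $u$ and $\eta(1,u)$ belong to $O$, which gives both inclusions.

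The curve $z(t)=\zeta(t,(0,u))$, $0\le t\le\delta$, has length at most $\delta$. Along it, $|\theta|\le\delta$ and $|J-b|\le\varepsilon\le\delta$. If either endpoint belonged to $F$, the whole curve would therefore lie in $Z$, and (4.2) would give

$$2\varepsilon>J(z(0))-J(z(\delta))\ge\delta^2=2\varepsilon .$$

So neither endpoint belongs to $F$, as claimed.

*Step 4: The symmetric case.*

Let $S=-S$ and let $I$ be even. Then $\widehat K_b$ is symmetric, so at the outset we may shrink $O$ to $O\cap(-O)$. The linear isometry $\sigma(\theta,u)=(\theta,-u)$ then preserves $M$, $J$ and $Z$. Replace $X$ by $\frac12(X+\sigma\circ X\circ\sigma)$, which still satisfies (4.2). Its flow commutes with $\sigma$. Since $\pi\circ\sigma=-\pi$, we obtain (v). ∎

*Proof of Corollary 1.4.* Suppose that $\widehat K_b=\emptyset$. Apply Theorem 1.3 with $O=\emptyset$ and $\bar\varepsilon=b-\max_{D_0}I\circ\gamma_0$. Choose $\gamma\in\Gamma$ with $I\circ\gamma\le b+\varepsilon$. Then $\eta(1,\gamma(\cdot))$ belongs to $\Gamma$ by (ii), and by (v) in the odd case. By (iv), it takes its values in $[I\le b-\varepsilon]$. This contradicts the definition of $b$. ∎

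**Remark 4.2.** Completeness of $S$ is not listed among the hypotheses in [11]. It is needed for the flow there as well, and it holds in all the examples of that paper. The statement is false without it. Take $E=\mathbb R$, $\Phi_\theta=\mathrm{id}$, $S=(0,1)$, $I(u)=u$ and $b=0$. Then $(PSP)_0$ holds vacuously and $\widehat K_0=\emptyset$, but $[I\le\varepsilon]\neq\emptyset=[I\le-\varepsilon]$.

**Remark 4.3.** Propositions 1.3 and 2.3 of [11] are stated for neighborhoods of $K_b=\{I=b,\ dI=0\}$. Every such set is also a neighborhood of $\widehat K_b\subset K_b$. So the first follows from Theorem 1.3, and the second from Theorem 1.3 and Lemma 2.1.
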